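\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pole}{{\perp\!\!\!\perp}}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\neps}{\mathrel{\not\!\varepsilon}}
\newcommand{\cc}{\mathsf{cc}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\Int}{\mathrm{int}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\tc}{\mathrm{tc}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\cqfd}{\par\noindent\textsc{q.e.d.}\par\smallskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Completeness of classical realizability,\\ signature and countable choice}
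\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}
We determine here which formulas have a program in Krivine's classical realizability [6,7,8]. The programs are
those of Krivine's machine, and a \emph{universal realizer} of a formula is a program which realizes it for
every pole. The main result is a \emph{completeness theorem} (theorem~\ref{compl}). For any sentence $F$ of
second order arithmetic or of ZF, three conditions are equivalent: $F$ has a universal realizer in the
$\lambda$-calculus with $\cc$; for each pole, $F$ has some realizer; $F$ is provable in an explicit theory $\K$.

The theory $\K$ does not depend on the machine. Besides comprehension, induction and the transfer of equational
facts from the ground model, it has one axiom: \emph{all predicates are existentially definable from a single
predicate $G$ on the individuals of type $\mathbb N$}. For the machine with the instruction of
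\emph{signature} (or \texttt{quote}), the same theorem holds when one adds that \emph{$G$ consists of integers}.

\smallskip\noindent
This tells us what additional instructions can do. In [6,7], dependent choice is obtained from the signature, and
an ultrafilter on $\mathbb N$ from reading and writing in a global memory, together with a change of
realizability structure. We prove the following.

$\bullet$ \emph{The signature cannot be dispensed with.} There is a pole for which no program written with
$\lambda$ and $\cc$ realizes countable choice, even for pairs; there is even a coherent pole for which such a
program realizes its negation (theorem~\ref{necessary}). Indeed, both of Cohen's models without choice satisfy
the realized sentences of suitable poles (theorem~\ref{cohen}). The question whether all realizability models of
ZF satisfy countable choice, recorded by Streicher [14, section~8], thus has a negative answer already for the
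machine with no additional instruction.

$\bullet$ Deterministic instructions which do not look at stack constants, such as read and write, give no new
universally realized formula. The others give no more than the signature does (corollary~\ref{elim}).

$\bullet$ On the other hand, $\lambda$ and $\cc$ suffice for a consequence of the full axiom of choice which
fails in Solovay's model of ZF + DC (theorem~\ref{weak}).

\smallskip\noindent
Completeness was known for some classes of formulas. For arithmetical formulas, universal realizability is truth
(Krivine; see Guillermo and Miquey [3]). The closest result is that of Geoffroy~[2], who treats the first order
formulas about the Boolean algebra $\gimel2$ and realizes any prescribed theory of this algebra by means of new
instructions. Theorem~\ref{exact} is the analogue for all of second order arithmetic, with no new instruction.
Miquel~[12] represents every tripos over sets by an implicative algebra, but that algebra is built from the
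tripos, whereas here the machine is fixed. Karagila [5] reproduces some realizability results by symmetric
extensions; theorem~\ref{cohen} goes in the opposite direction. Bar recursion [1,10,14] realizes dependent choice
without signature, but for particular poles and in algebras containing infinite terms, so it does not conflict
with theorem~\ref{necessary}.

\smallskip\noindent
Two questions are left open. We say which formulas have realizers, but we do not describe the behaviour of all
the realizers of a given formula (the specification problem). And we do not axiomatize the set theoretic
consequences of $\K$ within the language of ZF.

\section*{Programs and formulas}
We fix a countable transitive model $\M$ of ZFC, the \emph{ground model}. Poles and falsity values are taken
in~$\M$.

\subsection*{Machines}
\emph{Terms} are built by application and abstraction from variables, \emph{instructions} ($\cc$ and possibly
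countably many others) and \emph{continuations} $\kk_\pi$. A \emph{stack} $\pi$ has the form
$t_1\cdot\ldots\cdot t_k\cdot\alpha_n$, where the $t_i$ are closed terms and $\alpha_0,\alpha_1,\ldots$ are the
\emph{stack constants}. We write $\Lambda$ and $\Pi$ for the sets of closed terms and of stacks. A \emph{process}
is a pair $t\star\pi$. A closed term without continuation is \emph{proof-like}. Closed terms, stacks and processes
are called \emph{objects}, and are identified with their codes in a primitive recursive numbering. The rules of
execution are:
$$(t)u\star\pi\succ t\star u\cdot\pi;\qquad \lambda x\,t\star u\cdot\pi\succ t[u/x]\star\pi;$$
$$\cc\star t\cdot\pi\succ t\star\kk_\pi\cdot\pi;\qquad \kk_\pi\star t\cdot\rho\succ t\star\pi.$$
A \emph{machine} consists of these rules, and of rules for processes whose head is another instruction. We
require that execution be deterministic, that it create no stack constant, and that the function $\nxt$ (one step
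of execution, or the identity if no rule applies) be primitive recursive. The \emph{pure machine} has the single
instruction $\cc$.

Let $s$ be a sequence of integers of length $l$, repetitions allowed. If the stack constants of an object $e$ are
among $\alpha_0,\ldots,\alpha_{l-1}$, then $e^s$ is obtained by replacing each $\alpha_i$ with $\alpha_{s(i)}$.
The machine is \emph{blind} if we always have $\nxt(p^s)=\nxt(p)^s$. This is a weak form of the substitutivity of
stack constants used in [3]. The pure machine is blind, and it remains so with the read and write instructions
$\chi,\chi'$ of [7]. The \emph{signature} $\sigma$ is not blind. Its rule is
$$\sigma\star t\cdot\pi\succ t\star\ul\pi\cdot\pi,$$
where $\ul n$ is the numeral obtained by applying $n$ times Church's successor to Church's zero.

A \emph{pole} is a set $\pole$ of processes such that $\nxt(p)\in\pole$ implies $p\in\pole$. For
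$z\subset\Pi$, we write $t\perp z$ when $t\in\Lambda$ and $t\star\pi\in\pole$ for all $\pi\in z$.

\subsection*{Realizability}
We use the language $\LL_\varepsilon$ of [8,9]. Its variables range over $\M$. It has a function symbol for each
functional definable in $\M$ with parameters, the relation symbols $\ne,\neps,\notin,\subset$, and the logical
symbols $\bot,\to,\forall$. Given a pole, each closed formula $F$ has a \emph{falsity value} $\|F\|\subset\Pi$,
and $t\Vdash F$ means $t\perp\|F\|$:
$$\|\bot\|=\|a\ne a\|=\Pi;\quad \|a\ne b\|=\emptyset\mbox{ if $a,b$ are distinct};\quad
\|a\neps b\|=\{\pi\in\Pi;\ (a,\pi)\in b\};$$
$$\|A\to B\|=\{t\cdot\pi;\ t\Vdash A,\ \pi\in\|B\|\};\qquad \|\forall x\,A(x)\|=\bigcup_a\|A(a)\|.$$
The values $\|a\notin b\|$ and $\|a\subset b\|$ are defined by recursion in [8]. We only need that, for each
formula, the falsity value is a functional of the pole and of the parameters. The formulas $a=b$, $a\eps b$,
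$a\in b$ are the negations of $a\ne b$, $a\neps b$, $a\notin b$, and $a\simeq b$ is
$a\subset b\land b\subset a$.

For a formula $\varphi$ of the ground model, $[\varphi(\vec x)]$ denotes the \emph{equation} $f(\vec x)=1$,
where $f$ is the characteristic function of $\varphi$. Thus $[x\in y]$ must not be confused with $x\in y$, and
$[\varphi]\lor[\neg\varphi]$ need not hold. The pair $(x,y)$, the successor $x^+=x\cup\{x\}$ and the transitive
closure $\tc(x)$ always denote function symbols. So does $\langle m,n\rangle$, a primitive recursive pairing of
integers, chosen never to take the value $0$.

A sentence is \emph{realized} for a pole if some proof-like term realizes it. It is \emph{universal} if one
proof-like term realizes it for all poles. A pole is \emph{coherent} if $\bot$ is not realized. We use two facts
from [8,9]:

$\bullet$ (Adequacy) A classical derivation of $B$ from $A_1,\ldots,A_k$ gives a term, written with $\lambda$ and
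$\cc$, which turns realizers of the $A_i$ into a realizer of $B$, for every pole.

$\bullet$ The equality axioms for $=$, the sentence $\forall x\forall y(x\eps y\to[x\in\tc(y)])$ and the axioms of
ZF$_\varepsilon$ are universal. The theory ZF$_\varepsilon$ consists of the axioms of ZF for $\varepsilon$,
without extensionality, with the schemes of foundation, comprehension and collection for all formulas of
$\LL_\varepsilon$, together with
$$\mbox{(Ext)}\qquad x\in y\leftrightarrow(\exists z\eps y)\,x\simeq z;\qquad
x\subset y\leftrightarrow(\forall z\eps x)\,z\in y.$$
It implies ZF for $\in$, with $\simeq$ as equality. This is how sentences of ZF are read.

\smallskip\noindent
The next lemma is well known.

\begin{lemma}\label{restr}
The formula $\forall y([\varphi(y)]\to A(y))$ and the falsity value $\bigcup\{\|A(b)\|;\ \varphi(b)\}$ imply
each other, by means of two fixed proof-like terms.
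\end{lemma}\noindent
Let $I=\lambda x\,x$. If $\varphi(b)$ is true, then $I\Vdash[\varphi(b)]$; so $\lambda x(x)I$ gives the first
implication. For the converse, take $\lambda x\lambda e(\cc)\lambda y(e)(y)x$. If $\xi$ realizes the union,
$\eta\Vdash[\varphi(b)]$ and $\pi\in\|A(b)\|$, we must check that $\eta\star(\kk_\pi)\xi\cdot\pi\in\pole$. If
$\varphi(b)$ is false, $\eta$ accepts any argument. If it is true, then $(\kk_\pi)\xi\Vdash\bot$ and
$\eta\Vdash\bot\to\bot$.
\cqfd

\noindent
The \emph{second order language} $\LL$ is the following part of $\LL_\varepsilon$. There are two sorts of
variables, \emph{individuals} $x,y,\ldots$ and \emph{predicates} $X,Y,\ldots$ The atomic formulas are $t\ne u$
and $t\neps X$, where the terms $t,u$ contain only individual variables. We write $X(t)$ for $t\eps X$.

Second order arithmetic, as in [6,7], is contained in $\LL$: replace each of its atomic formulas
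$X(t_1,\ldots,t_k)$ with $(t_1,\ldots,t_k)\neps X$, and restrict individual quantifiers to $[x\in\omega]$. By
lemma~\ref{restr}, this preserves realizability, uniformly in the pole. Sentences of ZF are dealt with in
lemma~\ref{graphs}. The \emph{integers} are defined by
$$\Int(x)\equiv\forall X\big(\forall y(y\neps X\to y^+\neps X),\ 0\neps X\to x\neps X\big).$$
We have $\ul n\Vdash\Int(n)$. In general, $[x\in\omega]$ does not imply $\Int(x)$.

\subsection*{The theories $\K$ and $\K_\sigma$}
The theory $\K$, in the two-sorted language $\LL$, has the equality axioms and the following ones.

\smallskip\noindent
K1 (Transfer). $0\ne1$, and every sentence $\forall\vec x(E_1,\ldots,E_k\to\exists y\,E)$ true in $\M$, where
$k\ge0$ and $E_1,\ldots,E_k,E$ are equations.

\smallskip\noindent
K2 (Comprehension). $\forall a\exists X\forall x(X(x)\leftrightarrow[x\in a]\land F(x))$.

\smallskip\noindent
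K3 (Induction). $\forall n\big([n\in\omega],\ \forall m([m\in n]\to F(m))\to F(n)\big)\to
\forall n([n\in\omega]\to F(n))$.

\smallskip\noindent
K4. There is a predicate $G$ such that $\forall n(G(n)\to[n\in\omega])$ and
$$\forall X\exists r\forall x\big(X(x)\leftrightarrow\exists n(G(n)\land[(x,n)\in r])\big).$$

\noindent
In K2 and K3, $F$ is any formula of $\LL$, with parameters. The theory $\K_\sigma$ is obtained by writing
$\Int(n)$ instead of $[n\in\omega]$ in K4.

By means of characteristic functions and pairs, K1 gives each implication
$[\varphi_1],\ldots,[\varphi_k]\to\exists\vec y\,([\psi_1]\land\ldots\land[\psi_l])$ which is true in $\M$. We
then say ``by transfer''.

From K1 and K2 we get $\Int(x)\to[x\in\omega]$: apply $\Int(x)$ to the predicate
$[y\in\tc(\{x\})]\land\neg[y\in\omega]$. We also get induction on $\Int$ for any formula $F$: apply $\Int(x)$ to
the predicate $[y\in\omega]\land\neg(\Int(y)\land F(y))$.

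\begin{lemma}\label{k123}
The axioms K1, K2, K3 are universal.
\end{lemma}\noindent
These verifications are those of [8,9]. K1 is realized by
$\lambda x_1\ldots\lambda x_k\lambda y(x_1)\ldots(x_k)(y)I$. Indeed, a realizer of a true equation realizes
$\bot\to\bot$, a realizer of a false one sends any term to a realizer of $\bot$, and if all the $E_i$ are true,
then $I$ realizes some instance of $E$.

For K2, the set $b=\{(x,\xi\cdot\pi);\ x\in a,\ \xi\Vdash F(x),\ \pi\in\Pi\}$ satisfies
$\|x\neps b\|=\|F(x)\to f(x,a)\ne1\|$, where $f$ is the characteristic function of membership. So $b$ is a witness
for $X$, with a realizer which depends neither on the pole nor on the parameters.

For K3, replace the restricted quantifiers with unions, by lemma~\ref{restr}. Let $\mathsf Y$ be Turing's fixed
point combinator, so that $\mathsf Y\star\xi\cdot\pi$ reduces to $\xi\star(\mathsf Y)\xi\cdot\pi$. If $\xi$
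realizes the hypothesis, then $(\mathsf Y)\xi\Vdash F(n)$, by induction on $n$.
\cqfd

\noindent
For $j\in\omega$, put $g_j=\{(\langle j,\pi\rangle,\pi);\ \pi\in\Pi\}$ and
$g_j^\sigma=\{(\langle j,\pi\rangle,\ul\pi\cdot\pi);\ \pi\in\Pi\}$.

\begin{lemma}\label{gj}
There is a proof-like term $\theta$ with the following property. Suppose that
$(x,\langle j,\pi\rangle)\in r\Leftrightarrow(x,\pi)\in b$ for all $x$ and all $\pi\in\Pi$. Then, for every pole,
$(\theta)\ul j$ realizes
$$\forall n(n\eps g_j\to[n\in\omega])\ \land\
\forall x\big(x\eps b\leftrightarrow\exists n(n\eps g_j\land[(x,n)\in r])\big).$$
If the machine has the signature, the same holds with $g_j^\sigma$ and $\Int(n)$ in place of $g_j$ and
$[n\in\omega]$.
\end{lemma}\noindent
The first part is clear, since $\|n\neps g_j\|$ is empty when $n\notin\omega$. For the second, we have
$\|x\neps b\|=\bigcup\{\|n\neps g_j\|;\ (x,n)\in r\}$, and we apply lemma~\ref{restr}.

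With $g_j^\sigma$, this union becomes $U=\{\ul\pi\cdot\pi;\ \pi\in\|x\neps b\|\}$. If $\xi\perp U$, then
$(\sigma)\xi\Vdash x\neps b$; if $\xi\Vdash x\neps b$, then $\lambda y\,\xi\perp U$. Finally, the sentence
$\forall x\forall y(\Int(x),\Int(y)\to\Int(\langle x,y\rangle))$ follows from K1 and K2, so it has a universal
realizer $P$. Then $\lambda x\lambda y(x)((P)\ul j)y$ realizes $\forall n(\neg\Int(n)\to n\neps g^\sigma_j)$.
\cqfd

\begin{theorem}\label{sound}
The theorems of $\K$ are universal. If the machine has the signature, so are those of $\K_\sigma$.
\end{theorem}\noindent
By adequacy and lemma~\ref{k123}, only K4 remains. Take $g_0$, or $g_0^\sigma$, for $G$. For each value $b$ of $X$
there is a set $r$ as in lemma~\ref{gj}, and the realizer does not depend on $b$ or $r$.
\cqfd

\noindent
{\small{\bfseries Remark.} Axiom K4 expresses that there are only countably many stacks. It is related to Krivine's
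method of choosing one witness for each stack [6,9]. In the case of forcing, $G$ would be the generic filter.}

\subsection*{Sentences of ZF}
We use the familiar representation of sets by pointed graphs. A predicate $X$ is a \emph{graph}, in which $u$ is
a predecessor of $v$ when $X((u,v))$. It is \emph{well founded} if each non-empty predicate has an $X$-minimal
element. For a sentence $F$ of ZF, let $F^{\rm gr}$ be the sentence of $\LL$ in which variables range over
pointed well founded graphs $(X,a)$, equality is the existence of a bisimulation relating the two points, and
membership is bisimilarity with a predecessor of the point.

\begin{lemma}\label{graphs}
The following sentence is universal:

\noindent{\rm(Coll)} For each pointed well founded graph $(X,a)$, there are a set $b$ and a bisimulation between
$X$ and $\varepsilon$ which relates $a$ to $b$.

\noindent Moreover, $F\leftrightarrow F^{\rm gr}$ is universal, for each sentence $F$ of ZF.
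\end{lemma}\noindent
We reason in ZF$_\varepsilon$ + K1. The vertices of the edges of $X$ satisfy $[u\in\tc(X)]$. Hence, by
comprehension, induction along $X$ holds for all formulas. If (Coll) holds for the predecessors of $a$, collection
gives a set which contains a solution for each of them. Let $b$ consist of the $\varepsilon$-elements of this set
which are solutions for some predecessor. The pairs $(u,v)$, with $[u\in\tc(X)]$ and $[v\in\tc(b)]$, which are
related by some bisimulation form, together with $(a,b)$, the required bisimulation.

Conversely, each set $b$ gives a pointed well founded graph: the restriction of $\varepsilon$ to
$[u\in\tc(\{b\})]$. By (Ext) and foundation, two such graphs are bisimilar if and only if the sets are related by
$\simeq$. So we have an isomorphism between the two interpretations of ZF.
\cqfd

\noindent
From now on, ``$F$ is provable in $\K$'' means, for a sentence of ZF, that $F^{\rm gr}$ is.

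\section*{Generic structures}
To prove the converse of theorem~\ref{sound}, we build a pole \emph{inside} an arbitrary model of $\K$. The
elements of $G$ will serve as indices of stack constants.

Let $W$ be a structure for the function symbols, with true equality, with two subsets $\Int$ and $G$, and with
an element $r$. We say that $e\in W$ is \emph{good} if $e=e_0^s$, where:

$e_0$ and $l$ are in $\Int$, and $[e_0$ is an object with stack constants among
$\alpha_0,\ldots,\alpha_{l-1}]$;

$[s$ is a sequence of integers of length $l]$, and $G(s(i))$ for each $i$ in $\Int$ with $[i<l]$.

\noindent
So the shape of a good object is an integer, although the indices of its stack constants may not be. We say that
$z$ \emph{contains a good stack} if $[\pi\in\Pi]$ and $[\pi\in z]$ for some good $\pi$. The structure is
\emph{generic} if it satisfies the following first order conditions.

\smallskip\noindent
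G1. The axioms K1.

\noindent
G2. $\Int$ contains $0$, is closed under successor, and implies $[n\in\omega]$. Induction on $\Int$ and the
scheme K3 hold for all first order formulas of the structure.

\noindent
G3. $G$ is non-empty, and $G(n)$ implies $[n\in\omega]$. Unless the machine is blind, $G\subset\Int$.

\noindent
G4. If $[z\subset\Pi]$, then $z$ contains no good stack if and only if $\exists n(G(n)\land[(z,n)\in r])$.

\smallskip\noindent
In the rest of this section, the structure is generic. By induction, $\Int$ is closed under primitive recursive
functions. In particular, for a primitive recursive property $\varphi$ and arguments in $\Int$, we have
$[\varphi]$ or $[\neg\varphi]$.

A process is \emph{final} if it has the form $\lambda x\,\kk_\pi\star\alpha_n$. No rule applies to it. Put
$$c_n=(\cc)\lambda y(\kk_{\alpha_n})\lambda x\,y.$$
Then $c_n\star\pi$ reduces to the final process $\lambda x\,\kk_\pi\star\alpha_n$.

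\begin{lemma}\label{good}\ \\
i) Each proof-like term of $\M$ is good. If $G(n)$, then $c_n$ is good. If $[n\in\omega]$, then $\alpha_n$ is
good if and only if $G(n)$.\\
ii) Let $[t\in\Lambda]$ and $[\pi\in\Pi]$. Then $t\cdot\pi$ is good if and only if $t$ and $\pi$ are. The same
holds for $t\star\pi$.\\
iii) If $p$ is a good process, so is $\nxt(p)$.\\
iv) If $p$ is a good process, then either $[p$ is not final$\,]$, or $p=\lambda x\,\kk_\pi\star\alpha_n$ with
$\pi$ good and $G(n)$.
\end{lemma}\noindent
i) For a proof-like term, take $l=0$. For $c_n$ and $\alpha_n$, take $e_0=c_0$ or $\alpha_0$, and $s=(n)$.
Conversely, if $\alpha_n=e_0^s$, then by transfer $e_0=\alpha_i$, $[i<l]$ and $n=s(i)$, where $i$ is a primitive
recursive function of $e_0$. So $\Int(i)$, hence $G(n)$.

\noindent
ii) If $t\cdot\pi=e_0^s$, then by transfer $t=t_0^s$ and $\pi=\pi_0^s$, where $t_0,\pi_0$ are the head and tail of
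$e_0$; these are in $\Int$. Conversely, let $t=t_0^s$ and $\pi=\pi_0^{s'}$, with $s$ of length $l$. Let $\pi_1$ be
$\pi_0$ with its indices increased by $l$, and let $s''$ be the concatenation of $s$ and $s'$. Then
$t\cdot\pi=(t_0\cdot\pi_1)^{s''}$, which is good. The proof for processes is the same.

\noindent
iii) Let $p=e_0^s$. If the machine is blind, $\nxt(p)=\nxt(e_0)^s$. Otherwise $G\subset\Int$, and we get
$\Int(s)$ by induction on the initial segments of $s$. Since no stack constant is created, there is a primitive
recursive function $h$ such that $\nxt(e_0^s)=h(e_0,s)^s$; and $h(e_0,s)$ is in $\Int$.

\noindent
iv) In $\M$, $e_0^s$ is final if and only if $e_0$ is, and this is a primitive recursive property of $e_0$. So we
have $[p$ is not final$]$ or $[p$ is final$]$. In the second case, $\pi$ and $\alpha_n$ are good, by extracting
their shapes from $e_0$ as in (ii). We conclude by (i).
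\cqfd

\noindent
In $\M$, we associate a pole with any set $r$. Namely, $\pole(r)$ is the set of processes which reduce to some
$\lambda x\,\kk_\pi\star\alpha_n$ such that
$$\exists z\,(\pi\in z\subset\Pi\ \land\ (z,n)\in r).$$
Since $r\mapsto\pole(r)$ is a function symbol, it applies to the element $r$ of $W$. Below, $\perp$ and
$\|F\|$ are the corresponding symbols, evaluated in $W$ with the pole $\pole(r)$.

\begin{lemma}\label{generic}
Let $[z\subset\Pi]$. There is a good $t$ such that $[t\perp z]$ if and only if $z$ contains no good stack.
\end{lemma}\noindent
If $z$ contains no good stack, G4 gives $n$ such that $G(n)$ and $[(z,n)\in r]$. Then $c_n$ is good, and
$[c_n\perp z]$ by transfer.

For the converse, it suffices by lemma~\ref{good}(ii) to show that no good process $p$ satisfies
$[p\in\pole(r)]$. Let $\ell$ be the function which gives, in $\M$, the number of steps from a process to a final
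process, and $0$ if there is none. We apply K3 to $\ell(p)$. If $[p$ is not final$]$, then $\nxt(p)$ is good, and
by transfer $[\nxt(p)\in\pole(r)]$ and $[\ell(\nxt(p))\in\ell(p)]$. This contradicts the induction hypothesis.
Otherwise $p=\lambda x\,\kk_\pi\star\alpha_n$, with $\pi$ good and $G(n)$. By transfer, there is $z'$ such that
$[\pi\in z']$, $[z'\subset\Pi]$ and $[(z',n)\in r]$. This contradicts G4.
\cqfd

\noindent
For a formula $F$ of $\LL_\varepsilon$, let $F^*$ be the first order formula obtained by replacing each atomic
formula $A$ with ``$\|A\|$ contains no good stack''. There are good stacks, since $G$ is non-empty. So $\bot^*$
is false, and $(a\ne b)^*$ says that $a$ and $b$ are distinct. The formula $(a\eps b)^*$ says that
$[(a,\pi)\in b]$ for some good stack $\pi$.

\begin{theorem}[Truth lemma]\label{truth}
For each formula $F$ of $\LL_\varepsilon$ with parameters in $W$, $F^*$ holds if and only if $\|F\|$ contains no
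good stack. In particular, if $t$ is a proof-like term of $\M$ and $[t\perp\|F\|]$, then $F^*$ holds.
\end{theorem}\noindent
By induction on $F$; the atomic case is the definition. By transfer, $[\pi\in\|\forall x\,A(x)\|]$ is equivalent
to $\exists x\,[\pi\in\|A(x)\|]$, which settles the case of the quantifier.

By transfer again, $[\pi\in\|A\to B\|]$ holds if and only if $\pi=t\cdot\rho$ with $[t\perp\|A\|]$ and
$[\rho\in\|B\|]$. By lemmas~\ref{good}(ii) and~\ref{generic}, $\|A\to B\|$ therefore contains a good stack if and
only if $\|A\|$ contains none and $\|B\|$ contains one.

The last assertion follows from lemmas~\ref{good}(i) and~\ref{generic}.
\cqfd

\section*{The completeness theorem}
In this section, $\K'$ is $\K$ if the machine is blind, and $\K_\sigma$ otherwise. Let $\Gen(r)$ be the formula of
$\LL$ which says: ``there is a predicate $G$ which has the properties required in axiom K4 of $\K'$, and which
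satisfies G4''.

\begin{proposition}\label{prov}
Let $F$ be a sentence of $\LL$.\\
i) If $F$ is universal, then $\K'\vdash F$.\\
ii) If $r\in\M$ and $F$ is realized for $\pole(r)$, then $\K'+\Gen(r)\vdash F$.
\end{proposition}\noindent
Consider any two-sorted model of $\K'$. Let $W$ be its set of individuals, and suppose that $r\in W$ and $G$
witness $\Gen(r)$. There is a non-empty predicate by K2, so $G$ is non-empty. Thus $(W,\Int,G,r)$ is generic.

For $b\in W$, put $\widehat b=\{a\in W;\ (a\eps b)^*\}$. We claim that these sets are exactly the extensions of
the predicates of the model. Since $(a\eps b)^*$ implies $[a\in\tc(b)]$, each $\widehat b$ is such an extension,
by K2. Conversely, given $X$, take $r'$ from K4 and apply to it the function symbol which gives
$$b=\{(x,\alpha_n);\ n\in\omega,\ (x,n)\in r'\}.$$
By transfer and lemma~\ref{good}(i), $a\in\widehat b$ if and only if $[(a,n)\in r']$ for some $n$ in $G$, that is,
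if and only if $X(a)$.

It follows that a sentence $F$ of $\LL$ holds in the model if and only if $F^*$ holds.

\noindent
ii) If $t$ realizes $F$ for $\pole(r)$, then $[t\perp\|F\|]$ is a true closed equation. So it holds in $W$, and
theorem~\ref{truth} applies.

\noindent
i) Every model of $\K'$ satisfies $\exists r\,\Gen(r)$. Indeed, take $G$ from K4, and apply K4 to the predicate
``$[z\in\mathcal P(\Pi)]$ and $z$ contains no good stack'', which exists by K2. If $t$ is a universal realizer of
$F$, then $[t\perp\|F\|]$ is true in $\M$ for every value of $r$. By transfer it holds for our $r\in W$, and we
conclude in the same way.
\cqfd

\noindent
Call a sequence of sentences $(F_k)_{k\in\omega}$ of $\LL$ \emph{tame} if the function
$(k,\pole)\mapsto\|F_k\|$ belongs to $\M$. Any finite list, repeated, is tame. So is the list of all sentences of
second order arithmetic with primitive recursive function symbols.

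\begin{lemma}\label{onepole}
Suppose that the machine is blind or has the signature. For each tame sequence, there is $r\in\M$ such that
$\pole(r)\ne\emptyset$ and every $F_k$ which is realized for $\pole(r)$ is universal.
\end{lemma}\noindent
Enumerate in $\M$ the pairs $(t_j,k_j)$ formed of a proof-like term and an integer. If $F_{k_j}$ is not universal,
choose a pole $\pole_j$ for which $(t_j)\ul j$ does not realize $F_{k_j}$. Otherwise, let $\pole_j$ be arbitrary.

For the pole $\pole_j$, interpret $G$ by $g_j$ (by $g_j^\sigma$ in the case of the signature). Let $b_j$ be the
witness, given in the proof of lemma~\ref{k123}, for the predicate ``$[z\in\mathcal P(\Pi)]$ and $z$ contains no
good stack''. Put
$$r=\{(z,\langle j,\pi\rangle);\ j\in\omega,\ (z,\pi)\in b_j\}\cup\{(\Pi,0)\}.$$
The last pair ensures that $\pole(r)\ne\emptyset$. Apply lemma~\ref{gj} to arbitrary sets $b$, which gives K4, and
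then to $b_j$ and $r$, which gives G4. We obtain a proof-like term $\theta_1$ such that
$(\theta_1)\ul j\Vdash\Gen(r)$ for the pole $\pole_j$, for every $j$.

Suppose that $F_k$ is realized for $\pole(r)$. By proposition~\ref{prov}(ii), theorem~\ref{sound} and adequacy,
there is a proof-like term $\theta_2$ such that $(\theta_2)\ul j\Vdash F_k$ for the pole $\pole_j$, for every $j$.
Take $j$ with $(t_j,k_j)=(\theta_2,k)$. By the choice of $\pole_j$, $F_k$ is universal.
\cqfd

\begin{theorem}[Completeness]\label{compl}
Let $F$ be a sentence of $\LL$, for instance of second order arithmetic, or a sentence of ZF. For a blind machine,
and in particular for the pure machine, the following are equivalent:\\
i) $F$ has a universal realizer;\\
ii) for each pole, $F$ is realized;\\
iii) $F$ is provable in $\K$.\\
For a machine with the signature, the same holds with $\K_\sigma$ in place of $\K$.
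\end{theorem}\noindent
By lemma~\ref{graphs}, we may suppose that $F$ is in $\LL$. Clearly (i) implies (ii), and the converse is
lemma~\ref{onepole}. Proposition~\ref{prov}(i) shows that (i) implies (iii), and the converse is
theorem~\ref{sound}.
\cqfd

\begin{corollary}\label{elim}
Let $F$ be as above. If $F$ is universal for some blind machine, it is universal for the pure machine. If $F$ is
universal for some machine, it is universal for the machine whose only instructions are $\cc$ and $\sigma$.
\end{corollary}\noindent
Apply proposition~\ref{prov}(i) to the first machine, and theorem~\ref{sound} to the second.
\cqfd

\noindent
{\small{\bfseries Remark.} In particular, $\chi$ and $\chi'$ yield no new universal formula in the usual
realizability structure. This agrees with [7], where they are used in a new structure, whose terms and stacks carry
forcing conditions.}

\subsection*{Realizing a given theory}
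As in [2], we use one constant for each axiom to be realized. Here, these constants are looping $\lambda$-terms.

\begin{theorem}\label{exact}
Let $(F_k)$ be a tame sequence, $U\in\M$ a set of integers, and $T=\{F_k;\ k\in U\}$. There is a pole of the pure
machine for which $F_k$ is realized if and only if $\K+T\vdash F_k$.\\
In particular, a sentence of $\LL$ or of ZF is realized for some coherent pole of the pure machine if and only if
it is consistent with $\K$.
\end{theorem}\noindent
Let $T_i$ be $F_i$ if $i\in U$, and $\bot\to\bot$ otherwise. The sentences $T_0,\ldots,T_n\to F_k$ form a tame
sequence. Let $\pole_0$ be the pole given for it by lemma~\ref{onepole}. All its processes terminate. It contains
some $t\star\pi$, and then $(\kk_\pi)t$ realizes every formula.

Put $d_i=\lambda x(\delta_i)\delta_i$, where $\delta_i=\lambda y(y)yx\ldots x$, with $i+1$ occurrences of $x$.
The term $d_i$ has no closed proper subterm. Hence two occurrences of such terms are never nested, and
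substituting a closed term creates no occurrence other than the copies of those it contains.

An \emph{instance} of an object is obtained by replacing each occurrence of each $d_{2i+1}$ with $d_i$, and each
occurrence of each $d_{2i}$, independently, with a $\pole_0$-realizer of $T_i$. Every object has an instance.
Every object $e$ is the only instance of some object, namely the one obtained from $e$ by replacing each $d_i$
with $d_{2i+1}$. Let $\pole_1$ be the set of processes all of whose instances are in $\pole_0$.

This is a pole. Indeed, let $p\succ p'$ in one step. If the head of $p$ is not one of the $d_i$, each instance of
$p$ reduces to an instance of $p'$. If it is, the instances of $p'$ do not terminate, so $p'\notin\pole_1$.

For a set $b$, put $b^\circ=\{(x,\pi');\ (x,\pi)\in b,\ \pi'\mbox{ is an instance of the stack }\pi\}$. If $B$ is a
formula of $\LL$ with parameters, let $B^\circ$ be obtained by applying this operation to its predicate
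parameters. We show by induction on $B$ that
\begin{center}
$\|B^\circ\|_0$ is the set of instances of the elements of $\|B\|_1$.
\end{center}
Note that this implies: $t\Vdash_1B$ if and only if every instance of $t$ realizes $B^\circ$ for $\pole_0$. The
atomic case and the case of $\forall x$ are clear. The case of $\to$ follows from this note, since every term is
the only instance of some term. The case of $\forall X$ holds because every set of pairs $(x,\pi)$ has the form
$b^\circ$.

Thus $d_{2i}\Vdash_1T_i$, and all consequences of $\K+T$ are realized for $\pole_1$. Conversely, let $t$ be
proof-like, with $t\Vdash_1F_k$. Replace in $t$ each $d_{2i}$ with a new variable $x_i$ and each $d_{2i+1}$ with
$d_i$, then abstract $x_0,\ldots,x_n$ for a large enough $n$. We get a proof-like term which realizes
$T_0,\ldots,T_n\to F_k$ for $\pole_0$. This sentence is therefore universal, hence provable in $\K$.

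For the last assertion, use the list $F,\bot$, with $T=\{F\}$. The converse follows from theorem~\ref{sound}.
\cqfd

\section*{Cohen's models on a blind machine}
Consider, in $\M$, a countable set of conditions $\PP\subset\omega$, and a group $\Gamma$ which acts on $\PP$ by
automorphisms and also acts on a countably infinite set $S$. A finite sequence $\vec a$ of elements of $S$
\emph{supports} a name if every $g\in\Gamma$ which fixes $\vec a$ fixes this name. For a generic filter $H$, let
$\N_H$ be the set of values of the names which, hereditarily, have a support. This is the usual symmetric
extension with finite supports; both of Cohen's models have this form [4, chapter~5].

\begin{theorem}\label{cohen}
If the machine is blind, there is a pole such that every sentence of ZF realized for it is true in $\N_H$, for
every generic $H$.
\end{theorem}\noindent
The proof takes up the rest of this section. We build structures which satisfy any given finite part of the
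conditions G1--G4, with the same set $r$, and whose extensional collapse is $\N_H$. As in the models of [11], one
factor of the structure is well founded and the others are not.

\subsection*{The structures $W_T$}
Let $(A_i)_{i\in\omega}$ enumerate the subsets of $\omega$ defined by formulas of first order arithmetic. Fix a
finite part $Z_0$ of ZF which suffices to define this sequence, to prove Tarski's clauses for it, to develop the
arithmetic and the syntax used above, and to form the sets and finite sequences used below.

Take a countable language with $\in$ and infinitely many function symbols of each arity. Let $\mathcal T$ be the
set of finite theories $T\supset Z_0$ in this language which have a model with a nonstandard integer. We identify
such theories with integers. Choose in $\M$, for each $T\in\mathcal T$, a countable model $M_T$ of this kind.

Let $V_T$ be the set of functions from $S$ to $M_T$ which are constant outside a finite set, and put
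$$W_T=\M\times V_T.$$
Its elements are written $w=(w^0,w^1)$. Operations act on each coordinate, and $[\varphi]$ means that $\varphi$
holds at each coordinate. Witnesses found at each coordinate can always be chosen so as to form an element of
$W_T$. Let $\Int$ be the set of standard integers, embedded diagonally. The group $\Gamma$ acts on $W_T$ by
automorphisms: $(gw)^0=w^0$ and $(gw)^1(s)=w^1(g^{-1}s)$.

For two integers of $M_T$, write $u\sim u'$ if they belong to the same sets $A_i$ with $i$ standard, that is, if
they satisfy the same formulas of arithmetic. Let $J_T$ be the set of elements of $V_T$ whose values are integers
of $M_T$, with the relation $\sim$ taken pointwise. Fix in $\M$ an enumeration $(n_k)_{k\in\omega}$ of each $J_T$.
Given a generic $H$, put
$$G_T=\{(2\langle T,\langle p,k\rangle\rangle,\,n);\ n\in J_T,\ (\exists g\in\Gamma)(gp\in H\land n\sim gn_k)\}.$$
This set is non-empty. Replacing $H$ with $gH$ replaces $G_T$ with $gG_T$. Good objects of $W_T$ are defined from
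$\Int$ and $G_T$.

If $z$ is a set of integers in $M_T$, its \emph{trace} $\tr(z)$ is the set of standard $i$ such that
$M_T\models z\cap A_i\ne\emptyset$.

\begin{lemma}\label{trace}
Let $y,z\in W_T$ satisfy $[y\subset\Pi]$, $[z\subset\Pi]$, $y^0=z^0$, and $\tr(y^1(s))=\tr(z^1(s))$ for all
$s\in S$. If $y$ contains a good stack, so does $z$.
\end{lemma}\noindent
Let $\pi$ be a good stack in $y$, and fix $s\in S$. For each standard $k$, the integers which agree with $\pi^1(s)$
on $A_0,\ldots,A_k$ form one of the sets $A_i$, with $i$ standard. This set meets $y^1(s)$, hence $z^1(s)$. By
overspill in $M_T$, some element of $z^1(s)$ agrees with $\pi^1(s)$ on $A_0,\ldots,A_k$ for a nonstandard $k$. We
thus get $\rho\in W_T$ such that $[\rho\in z]$, $\rho^0=\pi^0$ and $\rho^1\sim\pi^1$.

The stack $\pi$ is a renaming of a standard object $e_0$. This is an arithmetical property, so $\rho$ has it too.
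For each $\alpha_i$ which occurs in $e_0$, the index which replaces $i$ is given by an arithmetically definable
function $f_i$ of the stack. So $f_i(\rho)^0=f_i(\pi)^0$ and $f_i(\rho)^1\sim f_i(\pi)^1$. Since
$f_i(\pi)\in G_T$, we have $f_i(\rho)\in G_T$. For the indices $i$ which do not occur in $e_0$, keep the values
used for $\pi$. This shows that $\rho$ is good.
\cqfd

\noindent
Consider a family $(D_m)_{m\in Q}$ of subsets of $J_T$, where $Q\in\M$, given by a definition in $\M[H]$ from $H$
and parameters in $\M$. We call it \emph{invariant} if each $D_m$ is closed under $\sim$ and if, for
$g\in\Gamma$, replacing $H$ with $gH$ replaces each $D_m$ with $gD_m$. Its \emph{code} is the function, which
belongs to $\M$,
$$R(m)=\{2\langle T,\langle p,k\rangle\rangle;\ p\mbox{ forces }n_k\in D_m\}.$$

\begin{lemma}\label{code}
For an invariant family, $n\in D_m$ if and only if $(i,n)\in G_T$ for some $i\in R(m)$.
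\end{lemma}\noindent
If $n=n_k\in D_m$, some $p\in H$ forces this, and we take $g=1$. Conversely, suppose that $p$ forces
$n_k\in D_m$, that $gp\in H$ and that $n\sim gn_k$. Since $p\in g^{-1}H$, we have $n_k\in g^{-1}D_m$. Hence
$gn_k\in D_m$, and $n\in D_m$.
\cqfd

\subsection*{The pole}
An integer $u$ \emph{describes} a set $z\subset\omega$ if $u=2v+1$, where $v$ codes a finite sequence of $0$'s and
$1$'s whose $i$-th term is $1$ if and only if $z\cap A_i\ne\emptyset$.

For $z^0\subset\Pi$ in $\M$, let $B_T(z^0)$ be the set of $n\in J_T$ for which there is $z^1\in V_T$ such that:

$\bullet$ $z=(z^0,z^1)$ satisfies $[z\subset\Pi]$ and contains no good stack;

$\bullet$ for each $s\in S$, $n(s)=2v+1$, where $v$ codes in $M_T$ a sequence of $0$'s and $1$'s of nonstandard
length, whose standard part is the characteristic function of $\tr(z^1(s))$.

\noindent
The second condition depends only on the arithmetical type of $n(s)$. So the family $B_T$ is invariant. Let $R_T$
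be its code, and define in $\M$:
$$r=\{(z,u);\ z\subset\Pi,\ u\mbox{ describes }z\}\ \cup\
\{(z,i);\ z\subset\Pi,\ (\exists T\in\mathcal T)\,i\in R_T(z)\}.$$
The pole of theorem~\ref{cohen} is $\pole(r)$. The even integers will be used at the coordinate $\M$, and the odd
ones at the other coordinates.

\begin{lemma}\label{g4}
Suppose that $T$ has a constant, denoted by $r$, and the axiom: ``for $u$ odd and $z\subset\Pi$, $(z,u)\in r$ if
and only if $u$ describes $z$''. Interpret $r$ in $W_T$ by the set above in $\M$, and by this constant at the other
coordinates. Then G4 holds.
\end{lemma}\noindent
Suppose that $z$ contains no good stack. Choose $n\in J_T$ such that each $n(s)$ describes $z^1(s)$ in $M_T$ and
has nonstandard length. Then $n\in B_T(z^0)$. By lemma~\ref{code}, $(i,n)\in G_T$ for some $i\in R_T(z^0)$. We have
$[(z,(i,n))\in r]$, since this holds at each coordinate.

Conversely, let $(i,n)\in G_T$ and $[(z,(i,n))\in r]$. The integer $i$ is even and carries the index $T$, so
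$i\in R_T(z^0)$. By lemma~\ref{code}, $n\in B_T(z^0)$; let $y^1$ be a witness for this. Each $n(s)$ is odd, so it
describes $z^1(s)$ in $M_T$, and it has nonstandard length. Hence $\tr(z^1(s))=\tr(y^1(s))$. By lemma~\ref{trace},
$z$ contains no good stack.
\cqfd

\noindent
Let now $F$ be a sentence of ZF realized for $\pole(r)$, and let $F_1$ be the conjunction of $F$, (Ext) and (Coll).
It is realized for $\pole(r)$. By theorem~\ref{truth} and the compactness theorem, $F_1^*$ follows from finitely
many of the conditions G1--G4, in which $r$ is now a constant symbol. These conditions, together with G4 and
$F_1^*$, contain finitely many function symbols.

Let $T$ consist of $Z_0$, the instances of K1 which are used, the definitions of these function symbols (with
constants for their parameters) and the axiom of lemma~\ref{g4}. All these sentences are true in $\M$. By
reflection and compactness in $\M$, we have $T\in\mathcal T$.

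Interpret the function symbols in $W_T$ coordinate by coordinate. The chosen instances of K1 hold, since they hold
at each coordinate. G2 holds for all properties, because $\Int$ is a copy of $\omega$ and $[m\in n]$ implies
$m^0\in n^0$. G3 holds because the machine is blind, and G4 is lemma~\ref{g4}. Therefore $F_1^*$ holds in $W_T$.

\subsection*{The extensional collapse}
We write $v\eps w$ for $(v\eps w)^*$ in $W_T$. This relation implies $v^0\in\tc(w^0)$. So we can define, by
recursion, $|w|=\{|v|;\ v\eps w\}$. By (Ext) and induction on the ranks of $v^0$ and $w^0$, the formulas
$(v\in w)^*$ and $(v\subset w)^*$ are equivalent to $|v|\in|w|$ and $|v|\subset|w|$. Hence $F$ is true in
$\{|w|;\ w\in W_T\}$, and the following lemma ends the proof of theorem~\ref{cohen}.

\begin{lemma}
$\{|w|;\ w\in W_T\}=\N_H$.
\end{lemma}\noindent
Define in $\M$ the names $\dot w=\{(\dot v,p);\ p\mbox{ forces }v\eps w\}$. The value of $\dot w$ is $|w|$. Since
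$p$ forces $v\eps w$ if and only if $gp$ forces $gv\eps gw$, the name of $gw$ is $g\dot w$. Now $w^1$ is constant
outside a finite set, and $w$ is fixed by each $g$ which fixes this set pointwise. So $\dot w$ has a support,
hereditarily, and $|w|\in\N_H$.

For the converse, fix an ordinal $\beta$ of $\M$. Let $Q$ be the set of pairs $(\tau,\vec a)$, where $\tau$ is a
hereditarily supported name of rank $<\beta$ and $\vec a$ supports $\tau$. For a finite sequence $\vec b$ in $S$,
define $\nu_{\vec b}\in J_T$ by $\nu_{\vec b}(s)=\sum\{2^i;\ b_i=s\}$. This function determines $\vec b$, and
$g\nu_{\vec b}=\nu_{g\vec b}$. Call \emph{vertices} the elements
$$w=((\tau,\vec a),\,\nu_{g\vec a})\qquad((\tau,\vec a)\in Q,\ g\in\Gamma)$$
of $W_T$. The \emph{value} of this vertex is $(g\tau)^H$; it is well defined, since $\vec a$ supports $\tau$. Say
that $w'$ is a predecessor of $w$ if the value of $w'$ belongs to that of $w$. Each element of the value of a
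vertex is the value of a vertex. So this graph is well founded, and its collapse sends each vertex to its value.

We show that the graph is a predicate. For $m=(q',q)\in Q^2$, let $D_m$ be the set of $\langle n',n\rangle\in J_T$
such that $(q',n')$ is a predecessor of $(q,n)$. The elements of $D_m$ have standard values, so $D_m$ is closed
under $\sim$. Since $(g\tau)^{gH}=\tau^H$ for all $g$ and $\tau$, the family is invariant. Let $R$ be its code.
Define $y\in W_T$ by
$$y^0=\{(m,\alpha_i);\ m\in Q^2,\ i\in R(m)\},\qquad
y^1(s)=\{((u',u),\alpha_{\langle u',u\rangle});\ u,u'\in\omega\},$$
the second set being computed in $M_T$. A stack constant of $W_T$ is good if and only if its index is in $G_T$. So
$v\eps y$ holds if and only if $v^0\in Q^2$, $v^1=(n',n)$ for some $n',n\in J_T$, and
$(i,\langle n',n\rangle)\in G_T$ for some $i\in R(v^0)$. By lemma~\ref{code}, this says exactly that $v$ is an
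edge $(w',w)$ of the graph.

Since (Coll)$^*$ holds, each vertex is bisimilar to some $b\in W_T$, and its value is then $|b|$. As $\beta$ is
arbitrary, every element of $\N_H$ is obtained.
\cqfd

\section*{Programs for the axiom of choice}
Let CC be the following sentence of second order arithmetic, a special case of the choice scheme realized with
the signature in [6]:
$$\forall X\Big(\forall n(\Int(n)\to\exists y\,X(n,y))\to
\exists Y\forall n\big(\Int(n)\to\exists!y\,(X(n,y)\land Y(n,y))\big)\Big).$$
Here $y$ ranges over the individuals of second order arithmetic, and not only over the integers.

\begin{theorem}\label{necessary}\ \\
i) For each blind machine, there is a coherent pole for which no proof-like term realizes the sentence of ZF:
``every countable family of pairs has a choice function''. For this pole, neither dependent choice in ZF nor
{\rm CC} is realized.\\
ii) For the pure machine, there is a coherent pole for which the negation of this sentence of ZF is realized.
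\end{theorem}\noindent
i) Apply theorem~\ref{cohen} to the second Cohen model. There, $S=\omega\times2\times\omega$, the conditions are
the finite partial functions from $S\times\omega$ to $2$, and some countable family of pairs has no choice function
[4, section~5.4]. This gives the assertions about ZF, and coherence.

It remains to see that CC, together with universal sentences, implies countable choice for $\in$. Let $f$ be a
sequence of non-empty sets, the integers of ZF being identified with $\Int$. Take a set $a$ such that each element
of each $f(n)$ is related by $\simeq$ to an $\varepsilon$-element of $a$. The pairs $(n,u)$ such that $\Int(n)$,
$u\eps a$ and $u\in f(n)$ form a predicate. Let $r$ be given for it by K4. By CC, we choose for each integer $n$ an
individual $m_n$ such that $G(m_n)$ and $[\exists u\,((n,u),m_n)\in r]$. By choice in $\M$ and transfer, there is
$h$ such that, whenever $[n,m\in\omega]$,
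$$[\exists u\,((n,u),m)\in r]\to[((n,h(n,m)),m)\in r].$$
Then $h(n,m_n)\in f(n)$ for each integer $n$, which gives a choice function.

\noindent
ii) By (i) and theorem~\ref{compl}, the negation is consistent with $\K$. Apply theorem~\ref{exact}.
\cqfd

\noindent
{\small{\bfseries Remark.} In the same way, the first Cohen model gives a coherent pole of the pure machine which
realizes: ``some infinite set of reals has no countably infinite subset''. Since CC is universal with the
signature, $\K_\sigma$ is strictly stronger than $\K$.}

\smallskip\noindent
We end with a positive result. Suppose that $\M$ has a definable well ordering. Let $\N$ be any model of the
sentences of $\LL_\varepsilon$ realized for a given pole. Krivine proves in [9] (see also [11, section~2]) that
there is a map $u\mapsto u^{\mathcal D}$, definable in $\N$, onto a transitive class $\M_{\mathcal D}$ of
$(\N,\in)$ which contains all the ordinals, with the following property. For each formula $\varphi$ of ZF,
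$\M_{\mathcal D}\models\varphi(\vec u^{\,\mathcal D})$ if and only if the characteristic function of $\varphi$,
applied to $\vec u$, belongs to a fixed ultrafilter $\mathcal D$ on the Boolean algebra $\{a;\ [a\in2]\}$. In
particular, $\M_{\mathcal D}$ satisfies ZFC.

\begin{theorem}\label{weak}
If $\M$ has a definable well ordering, the following sentence has a universal realizer for the pure machine:
``every set is the union of a well ordered family of sets, on each of which every ordinal valued function has
countable range''.
\end{theorem}\noindent
By theorem~\ref{compl} and adequacy, it suffices to prove this sentence in each model $\N$ as above.

Let $a\in\N$. If $u\eps a$, then $u^{\mathcal D}$ belongs to $\tc(a)^{\mathcal D}$, which is well orderable. For
$\xi$ in this set, put $a_\xi=\{u\eps a;\ u^{\mathcal D}\simeq\xi\}$. The union of these sets is $a$.

Let $f$ be a function from $a_\xi$ into an ordinal $b^{\mathcal D}$. Every element of $b^{\mathcal D}$ has the form
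$v^{\mathcal D}$ with $[v\in b\cup\{0\}]$: apply to any representative $v$ the function symbol ``$v$ if $v\in b$,
and $0$ otherwise''. The pairs $(u,v)$ such that $u\eps a_\xi$, $[v\in b\cup\{0\}]$ and
$f(u)\simeq v^{\mathcal D}$ form a predicate. Let $r$ be given for it by K4.

Let $u\eps a_\xi$. There are $v$ and $n$ such that $G(n)$ and $[((u,v),n)\in r]$. So
$((\xi,f(u)),n^{\mathcal D})\in r^{\mathcal D}$ in $\M_{\mathcal D}$. Suppose that also
$((\xi,w^{\mathcal D}),n^{\mathcal D})\in r^{\mathcal D}$. Let $v'$ be given by the function symbol ``$w$ if
$((u,w),n)\in r$, and $v$ otherwise''. Then $[((u,v'),n)\in r]$ by transfer, and
$v'^{\mathcal D}\simeq w^{\mathcal D}$. By the choice of $r$, we get $f(u)\simeq w^{\mathcal D}$.

Thus each value of $f$ is, for some integer $k$, the only $\gamma$ such that
$((\xi,\gamma),k)\in r^{\mathcal D}$. The range of $f$ is therefore countable.
\cqfd

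\noindent
{\small{\bfseries Remark.} This sentence fails in Solovay's model [13]. There, every uncountable set of reals has
a perfect subset, hence maps onto $\omega_1$; and a well ordered union of meagre sets is meagre, since all sets
have the Baire property. So $\lambda$ and $\cc$ provide a form of choice which goes beyond dependent choice,
although they do not provide countable choice for pairs.}

\section*{References}
[1]~~S. Berardi, M. Bezem, T. Coquand. {\em On the computational content of the axiom of choice.}\\
J. Symb. Logic 63 (1998), p. 600-622.

\smallskip\noindent
[2]~~G. Geoffroy. {\em A first-order completeness result about characteristic Boolean algebras in classical
realizability.} LICS 2022. arXiv:2209.08838.

\smallskip\noindent
[3]~~M. Guillermo, É. Miquey. {\em Classical realizability and arithmetical formul\ae.}\\
arXiv:1403.0875.

\smallskip\noindent
[4]~~T. Jech. {\em The axiom of choice.} North-Holland (1973).

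\smallskip\noindent
[5]~~A. Karagila. {\em Realizing realizability results with classical constructions.}\\
Bull. Symb. Logic 25 (2019), p. 429-445.

\smallskip\noindent
[6]~~J.-L. Krivine. {\em Dependent choice, `quote' and the clock.}\\
Th. Comp. Sc. 308 (2003), p. 259-276.

\smallskip\noindent
[7]~~J.-L. Krivine. {\em Structures de réalisabilité, RAM et ultrafiltre sur $\mathbb N$.}\\
Preprint, arXiv (September 2008).

\smallskip\noindent
[8]~~J.-L. Krivine. {\em Realizability algebras II: new models of ZF + DC.}\\
Log. Methods Comput. Sci. 8 (1:10) (2012), p. 1-28.

\smallskip\noindent
[9]~~J.-L. Krivine. {\em On the structure of classical realizability models of ZF.}\\
arXiv:1408.1868.

\smallskip\noindent
[10]~~J.-L. Krivine. {\em Bar recursion in classical realisability: dependent choice and continuum hypothesis.}
arXiv:1502.00112.

\smallskip\noindent
[11]~~J.-L. Krivine. {\em A program for the full axiom of choice.}\\
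Log. Methods Comput. Sci. 17(3) (2021), p. 21:1-21:22.

\smallskip\noindent
[12]~~A. Miquel. {\em Implicative algebras II: completeness w.r.t. Set-based triposes.}\\
Preprint, arXiv (2020).

\smallskip\noindent
[13]~~R. M. Solovay. {\em A model of set-theory in which every set of reals is Lebesgue measurable.}
Ann. of Math. 92 (1970), p. 1-56.

\smallskip\noindent
[14]~~T. Streicher. {\em A classical realizability model arising from a stable model of untyped lambda calculus.}
arXiv:1407.1547.

\end{document}
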